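\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}_0}

\begin{document}
\title[Minimal Subshifts of Zero Entropy]{The Conjugacy and Bi-factor Problems for Minimal Subshifts of Zero Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimal subshifts of finite symbolic rank have zero entropy, and two of them are conjugate as soon as each is a factor of the other. We study the conjugacy relation and the bi-factor relation on the class of all minimal subshifts of zero entropy, and find that on this class they have very different complexity. Conjugacy is amenable, so it is hyperfinite almost everywhere with respect to any Borel probability measure. The bi-factor relation contains a copy of the orbit equivalence relation of every equicontinuous action of a finitely generated group on a Cantor space. It follows that the bi-factor relation for minimal subshifts is neither hyperfinite nor treeable, and that in zero entropy it is not Borel reducible to conjugacy.
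\end{abstract}

\maketitle

\section{Introduction}

The objects of this paper belong to symbolic dynamics, and the scale on which we measure the difficulty of classifying them comes from descriptive set theory.

The conjugacy relation for minimal Cantor systems is now known to be non-Borel (Deka--Kasprzak--Kunde--Kwietniak--Garc\'{\i}a-Ramos \cite{DKKKG}) and Borel complete (Dai--Deng--Shi--Wu--Yang \cite{DDSWY}). For subshifts, conjugacy is a countable Borel equivalence relation, and Clemens \cite{Cl} proved that it is a universal one. Much less is understood about subshifts which are minimal. Their conjugacy relation is not smooth (Gao--Jackson--Seward \cite{GJS}, Thomas \cite{Th}), and Gao has asked whether it is hyperfinite or universal (see \cite{Open}). Sabok--Tsankov \cite{ST} raised the question of hyperfiniteness for Toeplitz subshifts.

Upper bounds have been obtained for several classes with an explicit structure. Gao--Hill \cite{GH} showed that conjugacy is hyperfinite for subshifts of symbolic rank one. Gao--Li \cite{GL} proposed the higher symbolic ranks as the next case, and proved that for infinite minimal subshifts finite symbolic rank and finite topological rank agree up to conjugacy. Among Toeplitz subshifts, conjugacy is amenable for those with separated holes \cite{ST}, and it is hyperfinite for those with growing blocks (Kaya \cite{Ka}) and for those of topological rank $2$ (Gao--Li--Peng--Sun \cite{GLPS}).

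Alongside conjugacy, the authors of \cite{GLPS} studied the \emph{bi-factor relation}, which holds between two systems when each is a factor of the other. By a theorem of Espinoza \cite{Es}, every endomorphism of a minimal subshift of finite topological rank is invertible, so in finite rank the two relations coincide. Downarowicz \cite{Do} showed that a Toeplitz subshift can have noninvertible endomorphisms. To our knowledge, however, non-smoothness was the only known lower bound for either relation on minimal subshifts.

In this paper we consider both problems for all minimal subshifts of zero entropy. This class contains the minimal subshifts of every finite symbolic or topological rank (see \cite{GL}), as well as the regular Toeplitz subshifts. We prove that conjugacy on this class is amenable (Theorem~\ref{thm:amenable}). Thus it is hyperfinite outside a null set for every Borel probability measure.

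Our main result is that the bi-factor relation goes far beyond this bound. Given an equicontinuous action of a finitely generated group $\Gamma$ on a Cantor space $K$, we construct pairwise distinct minimal subshifts $X_\theta$ of zero entropy, for $\theta\in K$, such that $X_{\gamma\theta}$ is a factor of $X_\theta$ for all $\gamma\in\Gamma$ (Theorem~\ref{thm:main}). Hence the bi-factor relation for minimal subshifts is not hyperfinite, not amenable and not treeable. In zero entropy it is not Borel reducible to conjugacy (Corollary~\ref{cor:main}).

The proof of amenability rests on words with unique extensions and on their return words. Cyr--Kra \cite{CK} used these to study automorphism groups of minimal subshifts of stretched exponential complexity, and a related count of words in zero entropy appears in Frisch--Tamuz \cite{FT}.

The construction of $X_\theta$ has to meet two competing demands. For each generator $s$, one block code must replace $\theta$ by $s\theta$ in all finite quotients of $K$ at once. A large quotient can only be processed slowly, so the generators that have been applied must be stored for a long time. On the other hand, $X_\theta$ must be the image of $X_{s^{-1}\theta}$ for every $s$, so it may not reveal even the last generator. We reconcile these demands by storing the generators in a masked form. The masks are those of Kilian's randomization of group products \cite{Ki}, and we recycle them so that each step is a bijection. The computations for the different quotients are nested by self-simulation, a method which goes back to G\'acs \cite{Ga} and was developed in symbolic dynamics by Durand--Romashchenko--Shen \cite{DRS} and Hochman \cite{Ho}. We need exact control of the time at which each generator is read, so we give the simulation in full.

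We do not settle Gao's question. Theorem~\ref{thm:amenable} says nothing about positive entropy, and it is not known whether amenable equivalence relations are hyperfinite. We also note that Theorem~\ref{thm:main} realizes the orbit equivalence relation as a subrelation. We do not claim that $\theta\mapsto X_\theta$ is a reduction.

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:amenable} we prove the amenability of conjugacy. The next three sections supply the parts of the main construction. These are the symmetric subshifts which will ensure minimality (Section~\ref{sec:symmetric}), the reversible device which accumulates generators (Section~\ref{sec:acc}), and the self-simulating rule (Section~\ref{sec:rule}). They are assembled in Section~\ref{sec:main}.

\section{Preliminaries\label{sec:prelim}}

\subsection{Descriptive set theory}
Our reference for this subsection is \cite{JKL}. Let $E$ be a Borel equivalence relation with countable classes on a standard Borel space. It is \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. It is \emph{treeable} if its classes are the components of an acyclic Borel graph. It is \emph{amenable} ($1$-amenable in \cite{JKL}) if there are probability vectors $\mu^n_x$ on the class of $x$, with $\mu^n_x(y)$ Borel in $(x,y)$, such that
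$$ \lim_{n\to\infty}\|\mu^n_x-\mu^n_y\|_1=0 \quad\mbox{whenever } x\,E\,y. $$

Let $E'$ be another such relation. $E$ is \emph{Borel reducible} to $E'$ if there is a Borel map $f$ with $x\,E\,y\iff f(x)\,E'f(y)$. We say that $E'$ \emph{contains a copy} of $E$ if there is a Borel injection $f$ with $x\,E\,y\Rightarrow f(x)\,E'f(y)$.

The following facts are in Sections 2 and 3 of \cite{JKL}. Clause (2) is due to Connes--Feldman--Weiss \cite{CFW}, and the non-treeability in (4) to Adams--Spatzier \cite{AS}.

\begin{theorem}\label{thm:facts}
Let $E,E'$ be countable Borel equivalence relations.
\begin{enumerate}
\item If $E$ is hyperfinite, then it is amenable and treeable.
\item If $E$ is amenable, then for every Borel probability measure it is hyperfinite on a conull Borel set.
\item Suppose $E$ is Borel reducible to $E'$, or $E'$ contains a copy of $E$. If $E'$ is amenable or treeable, then $E$ has the same property.
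\item The orbit equivalence relation of a free probability measure preserving action of $\mathrm{SL}_3(\Z)$ is neither amenable nor treeable.
\end{enumerate}
\end{theorem}

\subsection{Topological dynamical systems}
A \emph{system} $(Y,T)$ is a compact metrizable space with a homeomorphism. It is \emph{minimal} if all orbits are dense. In that case the visits of orbits to a given nonempty open set have uniformly bounded gaps. Moreover, for each $\ell\geq1$, the space $Y$ is a finite union of $T^\ell$-minimal sets which $T$ permutes cyclically. The system is \emph{totally minimal} if $T^\ell$ is minimal for all $\ell\geq1$. Equivalently, its product with the universal odometer $\varprojlim\Z/n!\Z$ is minimal.

An action of a group $\Gamma$ on a Cantor space $K$ is \emph{equicontinuous} if every clopen set has a finite orbit. There are then finite $\Gamma$-sets $K_n$, for $n\geq0$, and continuous equivariant maps $K\to K_n$, $\theta\mapsto\theta_n$, which separate the points of $K$.

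\subsection{Subshifts}
A \emph{subshift} is a nonempty closed subset $X$ of $B^\Z$, with $B$ finite, which is invariant under the shift $\sigma$ and its inverse. Let $L(X)$ be the set of finite words occurring in $X$, and let $p_X(n)$ be the number of those of length $n$. For $w\in L(X)$ put $[w]_X=\{x\in X: x[0,|w|)=w\}$. The \emph{entropy} of $X$ is $\lim_n\frac1n\log p_X(n)$.

A \emph{factor map} is a continuous surjection commuting with $\sigma$, and a \emph{conjugacy} is an injective factor map. By the Curtis--Hedlund--Lyndon theorem, a factor map $\varphi$ between subshifts is a \emph{block code} of some \emph{radius} $r$. This means that $\varphi(x)(i)$ is a fixed function of $x[i-r,i+r]$.

Let $\M$ be the set of all minimal subshifts of zero entropy whose alphabet is a finite subset of $\N$. It is a standard Borel space, with the Borel structure generated by the sets $\{X: w\in L(X)\}$. Since there are countably many block codes, conjugacy and the bi-factor relation are countable Borel equivalence relations on $\M$.

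\section{Amenability of the conjugacy relation\label{sec:amenable}}

Fix $r\geq1$. An \emph{$r$-conjugacy} is a conjugacy $\varphi$ between subshifts of $\{0,\dots,r\}^\Z$ such that both $\varphi$ and $\varphi^{-1}$ have radius $r$. Let $\mathcal{G}_r$ be the graph whose vertices are the pairs $(X,w)$ with $X\in\M$, $w\in L(X)$ and $|w|\geq r$. Two vertices $(X,w)$ and $(Y,w')$ are adjacent if $|w|=|w'|$ and some $r$-conjugacy from $X$ to $Y$ maps $[w]_X$ onto $[w']_Y$. This is a Borel graph.

\begin{lemma}\label{lem:finite}
Every connected component of $\mathcal{G}_r$ is finite.
\end{lemma}

\begin{proof}
Consider a path $(X,w)=(X_0,w_0),\dots,(X_k,w_k)$. Let $\psi_i:X\to X_i$ be the composition of the first $i$ conjugacies along it, so that $\psi_i[w]_X=[w_i]_{X_i}$.

Suppose $w$ occurs in $x,x'\in X$ at the positions $a<b$, and that $x,x'$ agree on $I=[a,b+|w|)$. We claim that $\psi_i(x)$ and $\psi_i(x')$ agree on $I$ for all $i$. They agree on $[a,a+|w|)$ and on $[b,b+|w|)$, where both read $w_i$. Any other $j\in I$ satisfies $[j-r,j+r]\subseteq I$, because $|w|\geq r$. So the claim follows by induction on $i$.

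By minimality there is $R$ such that every $x\in X$ has occurrences of $w$ at some $a\in[-R,0]$ and some $b\in[1,R]$. By the claim, $\psi_k$ has radius $R+|w|$. This bound does not depend on the path, so there are only finitely many possibilities for $(X_k,w_k)$.
\end{proof}

Let $w\in L(X)$ with $|w|>2r$, and let $w^-$ be obtained from $w$ by deleting $r$ letters at each end. We call $w$ \emph{rigid} if there is exactly one way to extend $w^-$ to a word of $L(X)$ by adding $2r$ letters at each end. Words of length at most $2r$ are not rigid.

\begin{lemma}\label{lem:rigid}
Let $\varphi:X\to Y$ be an $r$-conjugacy and let $w\in L(X)$ be rigid. Then $\varphi[w]_X=[w']_Y$ for a word $w'$ with $|w'|=|w|$. The map $w\mapsto w'$ is injective.
\end{lemma}

\begin{proof}
All points of $[w]_X$ agree on $[-r,|w|+r)$. Hence $\varphi[w]_X\subseteq[w']_Y$ for some $w'$ of length $|w|$. If $y\in[w']_Y$, then $\varphi^{-1}(y)$ reads $w^-$ on $[r,|w|-r)$, and so $\varphi^{-1}(y)\in[w]_X$ by rigidity. Thus equality holds, and $w'$ determines $w$.
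\end{proof}

For $\beta>0$ give each word $w$ the weight $e^{-\beta|w|}$. If $X$ has zero entropy, then the total weight
$$ Z_X=\sum_{n\geq0}p_X(n)e^{-\beta n} $$
of $L(X)$ is finite. It is important that the choice of $\beta$ in the next lemma does not depend on $X$.

\begin{lemma}\label{lem:weight}
There is $\beta>0$ such that, for every $X\in\M$, the words of $L(X)$ which are not rigid have total weight at most $Z_X/r$.
\end{lemma}

\begin{proof}
Since $p_X$ is nondecreasing, the words of length greater than $2r$ have total weight at least $e^{-\beta(2r+1)}Z_X$. So the shorter words have total weight at most $(2r+1)\beta Z_X$.

Let $n\geq1$, and extend the words of length $n$ by $2r$ letters at each end. The words with more than one extension have at most $2(p_X(n+4r)-p_X(n))$ extensions altogether. Every non-rigid word of length $n+2r$ is the middle part of one of these extensions. So the non-rigid words of length greater than $2r$ have total weight at most
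$$ 2\sum_{n\geq0}\bigl(p_X(n+4r)-p_X(n)\bigr)e^{-\beta n}\leq 2(e^{4r\beta}-1)Z_X. $$
Choose $\beta$ with $(2r+1)\beta+2(e^{4r\beta}-1)\leq1/r$.
\end{proof}

\begin{theorem}\label{thm:amenable}
The conjugacy relation on minimal subshifts of zero entropy is amenable. In particular, for every Borel probability measure on $\M$ it is hyperfinite on a conull Borel set.
\end{theorem}

\begin{proof}
Fix a Borel linear order on $\M$. Given $r$, take $\beta$ as in Lemma~\ref{lem:weight}. For a vertex $(X,w)$ of $\mathcal{G}_r$, let $c(X,w)$ be the least subshift appearing in its component. By Lemma~\ref{lem:finite} this is a well-defined Borel function. For $|w|<r$ put $c(X,w)=X$. Define
$$ \mu^r_X=\frac1{Z_X}\sum_{w\in L(X)}e^{-\beta|w|}\,\delta_{c(X,w)}, $$
where $\delta$ denotes a point mass. This is a probability vector on the conjugacy class of $X$.

Suppose there is an $r$-conjugacy between $X$ and $Y$. By symmetry assume $Z_X\geq Z_Y$. Let $\nu$ be the part of $\mu^r_X$ contributed by the rigid words. It has mass at least $1-1/r$. By Lemma~\ref{lem:rigid}, distinct rigid words $w\in L(X)$ correspond to distinct words $w'\in L(Y)$ of the same weight with $c(X,w)=c(Y,w')$. Since $Z_X\geq Z_Y$, it follows that $\nu\leq\mu^r_Y$. Therefore $\|\mu^r_X-\mu^r_Y\|_1\leq2/r$.

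Any conjugacy is an $r$-conjugacy for all large $r$, so the sequence $\mu^r$ witnesses amenability. The last assertion follows from Theorem~\ref{thm:facts}~(2).
\end{proof}

\section{Symmetric subshifts and minimal products\label{sec:symmetric}}

Let $B$ be a finite nonempty set and $U\geq1$. A \emph{$U$-periodic relabeling} is a map $(x(i))_i\mapsto(\pi_i(x(i)))_i$, where the $\pi_i$ are permutations of $B$ with $\pi_{i+U}=\pi_i$. It acts on $B^\Z$, and also on finite words indexed from $0$. The subshift in the next lemma is obtained from a finite rank construction with spacers, of the kind studied in \cite{GL}.

\begin{lemma}\label{lem:symmetric}
Let $(Y,T)$ be totally minimal. There is a subshift $W\subseteq B^\Z$ of zero entropy, invariant under all $U$-periodic relabelings, such that $(Y\times W,T\times\sigma^U)$ is totally minimal.
\end{lemma}

\begin{proof}
It suffices to prove the lemma with ``minimal'' in place of ``totally minimal'' in both places, and to apply this to the product of $Y$ with the universal odometer. Let $(O_k)_{k\geq0}$ list the nonempty members of a countable base of $Y$, each infinitely often.

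We define words $w_k$ of length $U\ell_k$. Let $\mathcal{W}_k$ be the set of all $U$-periodic relabelings of $w_k$. Start with any word $w_0$ of length $U$.

Suppose $w_k$ is given. Consider a $T^{\ell_k}$-minimal set which meets $O_k$. Every $T$-orbit enters this set, so there is $M\geq1$ with the following property.
\begin{itemize}
\item[(a)] For each $y\in Y$ there is $i_0$ such that any $M$ consecutive terms of the progression $i_0+\ell_k\Z$ include an $i$ with $T^iy\in O_k$.
\end{itemize}
Fix a letter $b\in B$. Let $w_{k+1}$ be the concatenation of the words $(w^Mb)^{U\ell_k}$ for all $w\in\mathcal{W}_k$, followed by $w_k$. Its length is divisible by $U$, and it satisfies the following.
\begin{itemize}
\item[(b)] It is a concatenation of words of $\mathcal{W}_k$, with at most one extra letter between consecutive ones.
\item[(c)] For every $w\in\mathcal{W}_k$ and every residue class modulo $U\ell_k$, it contains $w^M$ at a position in that class.
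\end{itemize}
A $U$-periodic relabeling acts on a subword by a $U$-periodic relabeling which depends only on the position of the subword modulo $U$. Hence all words of $\mathcal{W}_{k+1}$ satisfy (b) and (c).

Let $W$ consist of those $x\in B^\Z$ all of whose subwords occur in members of $\bigcup_k\mathcal{W}_k$. It is invariant under $U$-periodic relabelings. By (b), its entropy is at most $\log\bigl(|B|!^{\,U}(|B|+1)\bigr)/(U\ell_k)$ for every $k$, so it is zero. Also by (b), every $x\in W$ contains a member of every $\mathcal{W}_k$.

To prove minimality, let $(y,x)\in Y\times W$, let $O$ be a nonempty basic open set, and let $u\in L(W)$ and $d\in\Z$. Choose $k$ such that $O_k=O$ and $u$ occurs in $w_k$, say at position $d'$. Take $i_0$ as in (a). By (c), $x$ contains $w_k^M$ at a position congruent to $Ui_0+d-d'$ modulo $U\ell_k$. Thus $\sigma^{Ui}x$ contains $u$ at position $d$ for $M$ consecutive terms $i$ of $i_0+\ell_k\Z$. For one of them $T^iy\in O$. So the orbit of $(y,x)$ is dense.
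\end{proof}

\section{A reversible accumulator\label{sec:acc}}

From now on $S$ is a finite nonempty set, whose elements we call \emph{generators}. An \emph{input} is a sequence $\mathbf{s}=(s_t)_{t\in\Z}$ in $S$. In this section we fix a finite group $Q$ acting on a finite set $K_*$, a map $S\to Q$, and an even integer $U\geq4$. We use the same symbol for a generator and its image in $Q$. We describe a device whose state determines a point of $K_*$, and which multiplies this point by $s_t$ at time $t$.

\subsection{Variables and gates}
The \emph{tree intervals} are defined recursively. For $a\in U\Z$, the interval $[a,a+U]$ is a tree interval. If $[a,b]$ is a tree interval with $b-a\geq2$, its \emph{midpoint} is $c=\lfloor(a+b)/2\rfloor$, and its \emph{children} $[a,c]$ and $[c,b]$ are tree intervals. Thus each $[t-1,t]$ is a tree interval. Each integer outside $U\Z$ is the midpoint of exactly one tree interval.

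The \emph{accumulator} has $Q$-valued variables $r_t$ for $t\in\Z$ (the masks), $Q$-valued variables $y_J$ for the tree intervals $J$, and $K_*$-valued variables $u_a$ for $a\in U\Z$. They are linked by the following \emph{gates}.
\begin{enumerate}
\item[(G1)] For each $t\in\Z$, at time $t$:
$$ y_{[t-1,t]}=r_t\,s_t\,r_{t-1}^{-1}. $$
\item[(G2)] For each tree interval $[a,b]$ with $d=b-a\geq2$ and midpoint $c$, at time $c+U(d-1)$:
$$ y_{[a,b]}=y_{[c,b]}\,y_{[a,c]},\qquad r_{c+Ud}=y_{[a,c]}. $$
\item[(G3)] For each $a\in U\Z$, at time $a+U/2+U^2$:
$$ u_{a+U}=y_{[a,a+U]}\,u_a,\qquad r_{a+U+2U^2}=y_{[a,a+U]}. $$
\end{enumerate}
A gate \emph{creates} the variables on the left of its equations and \emph{uses} those on the right. It \emph{consumes} all the variables that it uses, except that (G1) at time $t$ does not consume $r_t$.

Each variable is created by exactly one gate and consumed by exactly one gate. All its uses come strictly after its creation, and none comes after its consumption. A variable is \emph{alive at $t$} if it is created at a time $<t$ and consumed at a time $\geq t$. The set $V_t$ of such variables is finite. We identify $V_t$ with $V_{t+U}$ by adding $U$ to all indices.

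A \emph{state at time $t$} is an assignment of values to $V_t$. A \emph{run} for the input $\mathbf{s}$ is an assignment of values to all variables which satisfies all the equations.

Attach $y_J$ to the interval $J$ and $u_a$ to the half-line $(-\infty,a]$. The intervals and half-lines containing a given $[i-1,i]$ form an infinite chain. The first variable in this chain is created at time $i$, and each is consumed by the gate which creates the next. So exactly one of them is alive at $t$ if $i<t$, and none is if $i\geq t$. Also, exactly one $u_a$ is alive at $t$. Hence the variables in $V_t$ other than masks are
$$ u_{a_0},\ y_{[a_0,a_1]},\ \dots,\ y_{[a_{k-1},a_k]},\qquad\mbox{where } a_k=t-1. $$
Since $r_{t-1}\in V_t$, we can define the \emph{phase} of a state at time $t$ to be
\begin{equation}\label{eq:phase}
r_{t-1}^{-1}\,y_{[a_{k-1},a_k]}\cdots y_{[a_0,a_1]}\,u_{a_0}\in K_*.
\end{equation}

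\begin{lemma}\label{lem:acc}
For every $t\in\Z$ and $s_t\in S$, the gates of time $t$ define a bijection from the states at time $t$ to the states at time $t+1$. It maps the states of phase $\kappa$ onto the states of phase $s_t\kappa$. Consequently, for each input, every state extends to a unique run. The number of states of phase $\kappa$ at time $t$ depends neither on $\kappa$ nor on $t$.
\end{lemma}

\begin{proof}
Different gates of time $t$ involve disjoint sets of variables. The gate (G1) leaves $r_t$ alive, and for fixed $r_t$ and $s_t$ it is a bijection $r_{t-1}\mapsto y_{[t-1,t]}$. The gates (G2) and (G3) are the bijections $(y,y')\mapsto(y'y,y)$ and $(y,u)\mapsto(yu,y)$. This proves the first assertion.

The gates (G2) and (G3) do not change the product of the alive $y$'s and $u$. The gate (G1) replaces the factor $r_{t-1}^{-1}$ in (\ref{eq:phase}) by $r_t^{-1}y_{[t-1,t]}=s_tr_{t-1}^{-1}$. So the phase is multiplied by $s_t$. Finally, when the other variables are fixed, (\ref{eq:phase}) is a bijective function of $u_{a_0}$. Hence all phases are taken equally often.
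\end{proof}

\subsection{A planar layout}
We place each gate of time $j+Um$, where $1\leq j\leq U$, at the point $(j,m)\in\Z^2$. We call $j$ its \emph{column}. A \emph{route} is a path in $\Z^2$ with steps $(-1,1)$, $(0,1)$ and $(1,1)$. The time $j+Um$ increases strictly along a route.

\begin{lemma}\label{lem:routes}
For each variable and each gate which uses it, one can choose a route to that gate from the gate which creates the variable, so that the following hold. All routes lie in the columns $1,\dots,U$. The family of routes is invariant under translation by $(0,1)$. Each point lies on $O(\log U)$ routes.
\end{lemma}

\begin{proof}
We first check that each required displacement $(j',m')$ satisfies
\begin{equation}\label{eq:speed}
\max\{1,|j'|\}\leq m'\leq3(|j'|+1).
\end{equation}
For the variables $u_a$ and $y_{[a,a+U]}$, and for the masks created by (G2), the displacement is $(0,1)$ or $(1,1)$. For the masks created by (G3) it is $(U/2,U)$ or $(1-U/2,U+1)$.

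It remains to consider $y_J$, where $J$ has length $d'$ and is a child of an interval of length $d$. Here $m'=d-d'$. If $d'=1$, then $m'\in\{1,2\}$ and $|j'|\leq1$. If $d'\geq2$, then $d'-1\leq m'\leq d'+1$ and $|j'|\in\{\lfloor d'/2\rfloor,\lceil d'/2\rceil\}$. So (\ref{eq:speed}) holds in all cases.

By (\ref{eq:speed}) we can choose routes which move monotonically through the columns and have at most four points in each column. We choose them invariantly under $(0,1)$. Then at most four translates of any one route pass through a given point.

Now count, up to translation, the routes which meet the column $j$. The route of $y_J$, for a child $J\subseteq[0,U]$, stays in the columns belonging to its parent. The number $j$ lies in $O(\log U)$ tree intervals contained in $[0,U]$. A mask created by (G2) in column $c$ stays in the columns $c$ and $c+1$. Only four other routes remain.
\end{proof}

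\section{A self-simulating rule\label{sec:rule}}

\subsection{The rule}
An \emph{edge} goes from a point $z\in\Z^2$ to $z+(1,0)$ or to $z+(0,1)$. A \emph{clock} is a map $\lambda(a,b)=Pa+P'b$, where $P,P'$ are coprime positive integers. We call $\lambda(z)$ the \emph{time} of $z$. An edge from $z$ to $z'$ is \emph{alive at $t$} if $\lambda(z)<t\leq\lambda(z')$.

Let $D_0=\{0,1\}^S$, and identify the bits $0,1$ with the constant functions in $D_0$. Let $D$ be the set of lists of at most three elements of $D_0$. Let $H$ be the set of all maps $D\times D\times S\to D\times D$. Put
$$ C=\{\mbox{idle},\mbox{plain},\mbox{marked}\}\times H\times D. $$
The three components of an element of $C$ are its \emph{type}, its \emph{instruction} and its \emph{data}. Define $F:C\times C\times S\to C\times C$ by letting $F((\tau,h,d),(\tau',h',d'),s)$ be
$$
\begin{cases}
((\tau,h,d),(\tau',h',d')) & \mbox{if $\tau$ or $\tau'$ is idle,}\\
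((\tau,h',e),(\tau',h,e')) & \mbox{if both are marked, where $(e,e')=h(d,d',s)$,}\\
((\tau,h',d),(\tau',h,d')) & \mbox{otherwise.}
\end{cases}
$$

A \emph{labeling} is a map from the edges to $C$. It is a \emph{diagram} for $(\lambda,\mathbf{s})$ if, at every $z\in\Z^2$, the pair of outgoing labels is $F$ applied to the pair of incoming labels and $s_{\lambda(z)}$. In both pairs the horizontal edge is listed first. A constant labeling of idle type is a diagram for every clock and input.

\subsection{Simulation of networks}
A \emph{network} consists of a number $A\geq1$, displacements $\delta_1,\dots,\delta_A\in\{(3,1),(2,2),(1,3)\}$, and a map $G:\{0,1\}^A\times S\to\{0,1\}^A$. Its \emph{wires} are the pairs $(z,\alpha)\in\Z^2\times\{1,\dots,A\}$. The wire $(z,\alpha)$ goes from $z$ to $z+\delta_\alpha$. Given a clock, aliveness is defined for wires as it is for edges.

A \emph{valuation} assigns a bit to each wire. It is a \emph{computation} for $(\lambda,\mathbf{s})$ if, at each $z$, the outgoing bits are $G$ applied to the incoming bits and $s_{\lambda(z)}$.

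The network has \emph{size $N$} if $G$ is given by a straight-line program with $N\geq2A$ lines, taking values in $D_0$, of the following form. The first $A$ lines are the incoming bits. Every later line is a function of at most two earlier lines. For each $\alpha$, the line $N-A+\alpha$ is the function which sends $s\in S$ to the $\alpha$-th outgoing bit. We call the last $A$ lines the \emph{output lines}. Note that the program itself does not read the generator.

\begin{lemma}\label{lem:sim}
Let $\lambda(a,b)=Pa+P'b$ be a clock, and consider a network of size $N$. Put $q=2N^4(N+1)(P+P'+1)$. Let $p,p'>q$ be such that $Pp$ and $P'p'$ are coprime, and put $\rho(i,k)=(pi,p'k)$. Give the network the clock $\lambda\rho$. Then there is a map $\xi\mapsto\hat\xi$ from valuations to labelings with the following properties.
\begin{enumerate}
\item Translating $\xi$ by $z$ translates $\hat\xi$ by $\rho(z)$.
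\item If $\xi$ is a computation for $(\lambda\rho,\mathbf{s})$, then $\hat\xi$ is a diagram for $(\lambda,\mathbf{s})$.
\item The label of an edge $e$ depends only on a finite set of wires, each of which is alive whenever $e$ is. This set is empty outside a periodic set of edges of density at most $q/\min\{p,p'\}$.
\item If $\hat\xi$ is the translate of $\hat\xi'$ by $z$, then $z=\rho(z')$ for some $z'$, and $\xi$ is the translate of $\xi'$ by $z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The marked lines.} Put $R=2N^4$ and $R'=(P+1)(N+1)R$. For $1\leq i\leq N$ we will choose integers
$$ n_i\in[iR,(i+1)R),\qquad b_i\in[iR-R',(i+1)R-R'). $$
Put $a_i=P'n_i$, and for the output lines $i$ put $c_i=-Pn_i$. The sequences $a_i$ and $b_i$ are increasing, and every $b_j$ is less than every $-Pn_i$. The \emph{crossings} are the points $(a_i,b_j)$ and $(a_i,c_j)$. They lie in the box $[0,q)\times[-q,0)$, and each crossing $(a,b)$ satisfies $0<a-b<q$.

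Regard $a-b$ as a linear form in the unknowns $n_i,b_i$. Distinct crossings give distinct forms, with one exception: if $P=P'$, then $(a_i,c_j)$ and $(a_j,c_i)$ give the same form for distinct output lines $i,j$. There are fewer than $R$ pairs of crossings, and a nontrivial linear equation holds for at most a fraction $1/R$ of all choices. So we can choose $n_i,b_i$ so that distinct crossings have distinct values of $a-b$, apart from the exceptional pairs.

Call the translate of the box by $\rho(z)$ \emph{the box $z$}. It has the translated crossings. A row or column of $\Z^2$ is idle if it meets no box, marked if it passes through a crossing, and plain otherwise. Each edge of $\hat\xi$ gets the type of the row or column containing it.

\emph{The data.} Run the program on the values of the wires entering $z$. In the box $z$, using coordinates relative to that box, we carry the values of the lines as follows.
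\begin{itemize}
\item If line $i$ uses line $j$, then the value of line $j$ goes east from $(a_j,b_j)$ to $(a_i,b_j)$, and north to $(a_i,b_i)$. The row $b_j$ carries a single copy of this value, up to the last column which needs it.
\item If $i$ is an output line, then its value goes north from $(a_i,b_i)$ to $(a_i,c_i)$.
\end{itemize}
We call these the \emph{internal paths} of the box $z$.

The bit $\xi(z,\alpha)$, where $\delta_\alpha=(k,l)$, is carried on an \emph{external path}. This path starts at $(a_i,c_i)$ in the box $z$, where $i=N-A+\alpha$. It goes east to $(a_\alpha,c_i)$ in the box $z+(k,0)$, and then north to $(a_\alpha,b_\alpha)$ in the box $z+(k,l)$.

The two legs of an external path are shorter than $3p$ and $3p'$. Apart from its own translates, no path shares an edge with it. An edge on the internal paths carries at most two values. So every edge carries at most three values. Their list, in a translation-invariant order which changes only at crossings, is the data of the edge.

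Suppose $\xi$ is a computation. Away from the crossings, the data pass straight through. At a crossing, the outgoing data are obtained from the incoming data and the generator by an instruction which is the same in all boxes. Indeed, at $(a_i,b_i)$ with $i>A$ the instruction computes line $i$. At $(a_i,c_i)$ it evaluates an element of $D_0$ at the generator. This gives the right bit, because $Pa_i+P'c_i=0$, so that this point has time $\lambda\rho(z)$ in the box $z$. The other instructions only move, copy or discard values. At both members of an exceptional pair the data pass straight through, so the two members have the same instruction.

\emph{The instructions.} By the last remark and the choice of the crossings, there is a map $\Pi:\Z/q\Z\to H$ such that $\Pi(a-b)$ is the instruction required at each crossing $(a,b)$. For every point of a box, with relative coordinates $(a,b)$, give its incoming horizontal edge the instruction $\Pi(a-b)$ and its incoming vertical edge the instruction $\Pi(a-b+1)$. Between the boxes let the instructions pass straight along the rows and columns. On idle rows and columns use a constant instruction.

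At a point of a box, the incoming horizontal instruction now equals the outgoing vertical one, and vice versa. This is what $F$ requires. This completes the definition of $\hat\xi$, and proves (1) and (2).

\emph{Proof of (3).} Only the data on marked rows and columns depend on $\xi$, which gives the density bound. Consider the box $0$. The points on its internal paths, and the points $(a_\alpha,b_\alpha)$, have times in $[-P'q,0]$.

It follows that the external path of $(z,\alpha)$ starts at time $\lambda\rho(z)$ and ends no later than $\lambda\rho(z+\delta_\alpha)$. So whenever an edge of this path is alive, the wire is alive.

The data on an internal edge of the box $0$ depend only on the wires entering $0$. If such an edge is alive at $t$, then $-P'q<t\leq0$. The wires entering $0$ start at times less than $-P'p'<-P'q$ and end at time $0$. So all of them are alive at $t$. The other boxes are translates.

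\emph{Proof of (4).} The types do not depend on $\xi$, and since $p,p'>q$ they are preserved only by translations in $\rho(\Z^2)$. Each bit of $\xi$ can be read from its external path.
\end{proof}

\subsection{One step of the hierarchy}
Let $Q,K_*,U$ be as in Section~\ref{sec:acc}. The \emph{array} consists of copies of the accumulator indexed by $g\in\Z$, where the copy $g$ is delayed by $g(U+1)$. Thus at time $t$ the copy $g$ executes the gates of the \emph{local time} $t-g(U+1)$, and its gate (G1) reads $s_t$. States, runs and aliveness for the array refer to these delayed times.

Let $(a,b)\in\Z^2$ act on the variables of the array by moving the copy $g$ to the copy $g+b$ and adding $U(a+(U+1)b)$ to all indices. This delays the creation and the consumption of each variable by
\begin{equation}\label{eq:clock}
\lambda'(a,b)=Ua+(U+1)^2b.
\end{equation}
Note that $\lambda'$ is a clock. The next proposition says that a diagram can contain both a run of the array and another diagram of the same rule $F$.

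\begin{proposition}\label{prop:step}
Let a clock $\lambda$, the group $Q$ acting on $K_*$, the map $S\to Q$, and $\epsilon>0$ be given. There are an even $U\geq4$ and an injective homomorphism $\iota:\Z^2\to\Z^2$ such that $\lambda\iota$ is the clock $\lambda'$ of {\rm(\ref{eq:clock})}, and there is a map $E$ with the following properties. To each labeling $\eta$ and each assignment $\omega$ of values to the variables of the array, $E$ associates a labeling $E(\eta,\omega)$, and:
\begin{enumerate}
\item Translating $(\eta,\omega)$ by $z$ translates $E(\eta,\omega)$ by $\iota(z)$.
\item If $\eta$ is a diagram for $(\lambda',\mathbf{s})$ and $\omega$ is a run for $\mathbf{s}$, then $E(\eta,\omega)$ is a diagram for $(\lambda,\mathbf{s})$.
\item The label of an edge $e$ depends only on a finite set of edges of $\eta$ and variables of the array, each of which is alive whenever $e$ is. These \emph{dependency sets} are equivariant, and they are empty outside a set of edges of density at most $\epsilon$.
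\item If $E(\eta,\omega)$ is the translate of $E(\eta',\omega')$ by $z$, then $z=\iota(z')$ for some $z'$, and $(\eta,\omega)$ is the translate of $(\eta',\omega')$ by $z'$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $U$ be arbitrary, and work in the $(j,m)$-plane with the time $j+Um$. Lay out the copy $g$ of the accumulator as in Lemma~\ref{lem:routes}, translated by $(g(U+1),0)$. This gives all gates their correct times, and it puts no gate in a column divisible by $U+1$.

Place the vertex $(a,b)$ of $\eta$ at the point $a(0,1)+b(U+1,U+1)$, and regard it as a gate which computes $F$. This point has time $\lambda'(a,b)$. A horizontal edge of $\eta$ becomes a route with one step $(0,1)$, and a vertical edge becomes a route with $U+1$ steps $(1,1)$. Each point still lies on $O(\log U)$ routes. The whole layout is invariant under the lattice generated by $(0,1)$ and $(U+1,0)$, and this lattice is the set of $F$-gates.

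The operation performed at a point is to evaluate at most three gates and to distribute values among the outgoing routes. It depends only on $j$ modulo $U+1$. Describe it by a nonzero binary string which says which gates are evaluated and how the $O(\log U)$ incoming and outgoing values are connected.

We now define a network. Embed the $(j,m)$-plane in $\Z^2$ by
\begin{equation}\label{eq:embed}
(j,m)\mapsto(2m-j,\,2m+j).
\end{equation}
The three steps of a route become $(3,1)$, $(2,2)$ and $(1,3)$. The pair $(\eta,\omega)$ determines a valuation $\xi$ as follows. The wires along a step carry, in binary, the values of the variables and edges whose routes take that step. The wires along a step $(0,1)$ also carry the description of their column. All other wires carry $0$.

The map $G$ passes on the description and performs the operation described. If the description is zero, it returns zeros. It consists of a bounded number of fixed finite functions, joined by multiplexers on $O(\log U)$ values. Hence the network has size $N\leq c(\log U)^c$, where $c$ does not depend on $U$.

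Write $\lambda(a,b)=Pa+P'b$. Since $P$ and $P'$ are coprime, there are arbitrarily large $p,p'$ with $P'p'=Pp+1$. Put $U=4Pp+2$. The number $q$ of Lemma~\ref{lem:sim} is bounded by a polynomial in $\log p$. So for large $p$ we have $p,p'>q$ and $q/\min\{p,p'\}\leq\epsilon$. Under the clock $\lambda\rho$, the image of $(j,m)$ in (\ref{eq:embed}) has time
$$ Pp(2m-j)+(Pp+1)(2m+j)=j+Um, $$
in agreement with the layout.

Let $E(\eta,\omega)=\hat\xi$. Let $\iota$ be the composition of $(a,b)\mapsto a(0,1)+b(U+1,U+1)$ with the map (\ref{eq:embed}) and with $\rho$. Clauses (1) and (2) follow from Lemma~\ref{lem:sim}.

For (3), the route of a variable or edge starts when it is created and ends no later than when it is consumed. So it is alive whenever one of the wires carrying it is alive, and Lemma~\ref{lem:sim}~(3) applies.

For (4), apply Lemma~\ref{lem:sim}~(4). The descriptions show where the $F$-gates are, so the translation preserves the lattice of $F$-gates and lies in $\iota(\Z^2)$. Every value of $\eta$ and $\omega$ can be read from a route.
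\end{proof}

\section{The complexity of the bi-factor relation\label{sec:main}}

Let a finitely generated group $\Gamma$ act equicontinuously on a Cantor space $K$, with finite quotients $K_n$ as in Section~\ref{sec:prelim}. Let $S$ be a finite symmetric generating set containing the identity $1$. Let $Q_n$ be the image of $\Gamma$ in the permutation group of $K_n$.

\subsection{The hierarchy}
Start with the clock $\lambda_0(a,b)=a+b$. Given $\lambda_n$, apply Proposition~\ref{prop:step} to $Q_n$, $K_n$ and a number $\epsilon_n$ specified below. This gives $U_n$, $\iota_n$, $E_n$, the clock $\lambda_{n+1}=\lambda_n\iota_n$, and the \emph{array of level $n$}. For $N\geq1$ put
$$ E^N(\eta,\omega_0,\dots,\omega_{N-1})=E_0\bigl(E_1(\cdots E_{N-1}(\eta,\omega_{N-1})\cdots,\omega_1),\omega_0\bigr). $$
Let $\Lambda_N=\iota_0\cdots\iota_{N-1}(\Z^2)$, with $\Lambda_0=\Z^2$. Through the maps $\iota_n$, the lattice $\Lambda_N$ acts on all the arguments of $E^N$, and $E^N$ is equivariant.

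The dependency sets of Proposition~\ref{prop:step}~(3) compose. So the label of an edge $e$ under $E^N$ depends on a finite set of edges of $\eta$ and variables of levels below $N$, all alive whenever $e$ is. Call $e$ an \emph{$N$-hole} if this set contains an edge of $\eta$. The set of $N$-holes is $\Lambda_N$-invariant and decreases with $N$. Outside the $N$-holes, $E^{N'}$ agrees with $E^N$ for all $N'\geq N$, provided the same $\omega_0,\dots,\omega_{N-1}$ are used.

By equivariance and finiteness, there is a bound $m_n$ on the number of dependency sets for $E^n$ which contain any one edge of $\eta$ (take $m_0=1$). This bound is known before $\epsilon_n$ is chosen. The $(n+1)$-holes have density at most $m_n\epsilon_n$. We choose $\epsilon_n=1/(m_n(n+1))$, so that the $N$-holes have density at most $1/N$.

The \emph{row $t$} of a labeling is the sequence $x\in(C\times C)^\Z$, where $x(a)$ is the pair of labels entering the point $(a,t-a)$. These edges are alive at $t$. In a diagram for $(\lambda_0,\mathbf{s})$, the row $t+1$ is the image of the row $t$ under $\varphi_{s_t}$. Here $\varphi_s$ is the block code
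$$ \varphi_s(x)(a)=\bigl(F_1(x(a-1),s),\,F_2(x(a),s)\bigr), $$
and $F_1,F_2$ are the two components of $F$.

A position in a row is an $N$-hole if one of its two edges is. Since $\lambda_N$ is a clock, $\lambda_0(\Lambda_N)=\Z$. Hence all rows have the same periodic pattern of $N$-holes up to a shift, and its density is at most $2/N$. We record the key consequence of the construction.
\begin{itemize}
\item[($*$)] Outside the $N$-holes, the row $t$ of $E^N(\eta,\omega_0,\dots,\omega_{N-1})$ is a continuous function of the states at time $t$ of the arrays of levels below $N$.
\end{itemize}
We call this part of the row the \emph{partial row} of those states. It does not depend on any input.

\subsection{The subshifts}
Let $v=(1,-1)$, so that translation by $v$ shifts each row by one place. Let $k_N$ be the index of $\Lambda_N$ in $\Z^2$. Since $\lambda_0(\Lambda_N)=\Z$, the vectors of time $0$ in $\Lambda_N$ are the multiples of $k_Nv$. By (\ref{eq:clock}), the kernel of $\lambda_{n+1}$ is generated by $((U_n+1)^2,-U_n)$. Therefore $k_{n+1}v$ acts on the states of the array of level $n$ by shifting the sequence of copies by $\pm U_n$.

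By Lemma~\ref{lem:acc}, the number of states of one accumulator of level $n$ with a given phase and a given time is a constant. Let $B_n$ be a set of this cardinality. We choose subshifts $W_n\subseteq B_n^\Z$ of zero entropy, invariant under $U_n$-periodic relabelings. We let $k_{n+1}v$ act on $W_n$ by the shift $\sigma^{\pm U_n}$ just described, and we require that
\begin{equation}\label{eq:minimal}
W_0\times\dots\times W_{N-1}\ \mbox{ is totally minimal under } k_Nv.
\end{equation}
This is possible by induction. If (\ref{eq:minimal}) holds for $N$, then the same product is totally minimal under both $k_{N+1}v$ and $-k_{N+1}v$. Lemma~\ref{lem:symmetric}, applied with the appropriate sign, gives $W_N$.

Fix $n$, a time $t$ and $\kappa\in K_n$. For each local time modulo $U_n$, identify the states of phase $\kappa$ with $B_n$. Let $\Omega_n(t,\kappa)$ be the set of states at time $t$ of the array of level $n$ in which every copy has phase $\kappa$, and which are identified with points of $W_n$. By the symmetry of $W_n$, this set does not depend on the identifications.

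\begin{lemma}\label{lem:omega}
\begin{enumerate}
\item The gates of time $t$, with $s_t=s$, map $\Omega_n(t,\kappa)$ onto $\Omega_n(t+1,s\kappa)$.
\item Translation by $z\in\Lambda_{n+1}$ maps $\Omega_n(t,\kappa)$ onto $\Omega_n(t+\lambda_0(z),\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local time of the copy $g$ is congruent to $t-g$ modulo $U_n$. So by Lemma~\ref{lem:acc} the map in (1) becomes, under the identifications, a $U_n$-periodic relabeling. The translation in (2) moves the state of each copy to another copy whose local time is the same modulo $U_n$. Under the identifications it is a power of the shift. Both kinds of map preserve $W_n$.
\end{proof}

For $\theta\in K$ put $\Omega^N(t,\theta)=\prod_{n<N}\Omega_n(t,\theta_n)$. Let $L(\theta)$ be the set of finite words which, for some $N$, occur in the partial row of an element of $\Omega^N(t,\theta)$ on an interval without $N$-holes. Since $\lambda_0(\Lambda_N)=\Z$, Lemma~\ref{lem:omega}~(2) shows that $L(\theta)$ does not depend on $t$. A word which occurs for one $N$ also occurs for all larger $N$. The set $L(\theta)$ is closed under subwords. It contains arbitrarily long words, because the density of the holes tends to $0$. Define
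$$ X_\theta=\{x\in(C\times C)^\Z:\mbox{ every finite subword of $x$ lies in }L(\theta)\}. $$

\begin{proposition}\label{prop:minimal}
$X_\theta$ is a minimal subshift of zero entropy, with $L(X_\theta)=L(\theta)$. The map $\theta\mapsto X_\theta$ is Borel.
\end{proposition}

\begin{proof}
Let $w\in L(\theta)$ occur at some position in the partial row of an element of $\Omega^N(0,\theta)$. By ($*$), the elements having this occurrence form a nonempty open set. By (\ref{eq:minimal}), $w$ occurs with uniformly bounded gaps in the partial rows of all elements of $\Omega^N(0,\theta)$. The partial rows for $N'\geq N$ extend these, so $w$ occurs in them with the same bound. Thus every sufficiently long word of $L(\theta)$ contains $w$. It follows that $X_\theta$ is minimal, with language $L(\theta)$.

For fixed $N$, every word of $L(\theta)$ is obtained from a segment of a partial row of $\Omega^N(0,\theta)$ by filling in its $N$-holes. The system (\ref{eq:minimal}) has zero entropy, so by ($*$) the number of such segments grows subexponentially with their length. Hence the entropy of $X_\theta$ is at most $(2/N)\log|C\times C|$ for every $N$.

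Finally, $\Omega^N(0,\theta)$ depends only on $\theta_0,\dots,\theta_{N-1}$. So the set $\{\theta:w\in L(\theta)\}$ is open for every $w$.
\end{proof}

\begin{proposition}\label{prop:factor}
$\varphi_s(X_\theta)=X_{s\theta}$ for all $s\in S$ and $\theta\in K$.
\end{proposition}

\begin{proof}
Fix an input $\mathbf{s}$ with $s_0=s$. Given $N$, extend an element of $\Omega^N(0,\theta)$ to runs $\omega_0,\dots,\omega_{N-1}$ for $\mathbf{s}$. Let $\eta$ be a constant idle labeling. By Proposition~\ref{prop:step}~(2), $E^N(\eta,\omega_0,\dots,\omega_{N-1})$ is a diagram for $(\lambda_0,\mathbf{s})$. So its row $1$ is the image of its row $0$ under $\varphi_s$.

By Lemma~\ref{lem:omega}~(1), the states at time $1$ lie in $\Omega^N(1,s\theta)$. Thus the words without holes in row $0$ belong to $L(\theta)$, and those in row $1$ belong to $L(s\theta)$. As $N\to\infty$, there are arbitrarily long intervals which have no holes in either row. By compactness there is $x\in X_\theta$ with $\varphi_s(x)\in X_{s\theta}$. Since $\varphi_s(X_\theta)$ and $X_{s\theta}$ are both minimal, they are equal.
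\end{proof}

\begin{proposition}\label{prop:injective}
If $\theta\neq\theta'$, then $X_\theta\neq X_{\theta'}$.
\end{proposition}

\begin{proof}
Choose $n$ with $\theta_n\neq\theta'_n$. We use the constant input $\mathbf{1}$, for which phases do not change with time. For $\kappa\in K_n$, consider the labelings $E^{n+1}(\eta,\omega_0,\dots,\omega_n)$ in which $\omega_n$ is a run for $\mathbf{1}$ whose copies all have phase $\kappa$. Let $\mathcal{Z}(\kappa)$ be the set of all their translates. This is a compact translation-invariant set, because $E^{n+1}$ is continuous and $\Lambda_{n+1}$ has finite index.

Applying Proposition~\ref{prop:step}~(4) $n+1$ times, we see that $\mathcal{Z}(\theta_n)$ and $\mathcal{Z}(\theta'_n)$ are disjoint. By compactness there is $R$ such that no pattern on an $R\times R$ square occurs in both.

Let $w\in L(\theta)$ occur in a partial row for some $N>n$. Extend the corresponding states to runs for $\mathbf{1}$, as in the preceding proof. This shows that $w$ occurs in the row $0$ of a diagram for $(\lambda_0,\mathbf{1})$ which belongs to $\mathcal{Z}(\theta_n)$. The later rows are obtained by iterating $\varphi_1$. So if $w$ is long enough, it determines the pattern on some $R\times R$ square of this diagram. The same holds for $\theta'$. Hence $L(\theta)$ and $L(\theta')$ have no long word in common.
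\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let a finitely generated group $\Gamma$ act equicontinuously on a Cantor space $K$. There is a Borel injection $\theta\mapsto X_\theta$ from $K$ to the minimal subshifts of $\{0,1\}^\Z$ with zero entropy such that $X_{\gamma\theta}$ is a factor of $X_\theta$ for all $\gamma\in\Gamma$ and $\theta\in K$. Thus the bi-factor relation on $\M$ contains a copy of the orbit equivalence relation of the action.
\end{theorem}

\begin{proof}
Every element of $\Gamma$ is a product of elements of $S$. So Propositions~\ref{prop:minimal}, \ref{prop:factor} and \ref{prop:injective} give such a family over the alphabet $C\times C$.

To pass to two letters, number the symbols $1,\dots,k$. Replace the symbol $i$ by the block $110^i10^{k+1-i}$, and close under the shift. The blocks have equal lengths, and $11$ occurs only at the start of a block. Hence this recoding is injective on subshifts, and it preserves minimality, zero entropy and the factor relation.
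\end{proof}

\begin{corollary}\label{cor:main}
The bi-factor relation on minimal subshifts is not hyperfinite, not amenable and not treeable. This remains true when it is restricted to the minimal subshifts of $\{0,1\}^\Z$ with zero entropy. The bi-factor relation on $\M$ is not Borel reducible to the conjugacy relation on $\M$.
\end{corollary}

\begin{proof}
Let $\mathrm{SL}_3(\Z)$ act by left translation on the compact group $\mathrm{SL}_3(\Z_2)$, where $\Z_2$ is the ring of $2$-adic integers. This action is free and equicontinuous, and it preserves Haar measure. The first two assertions follow from Theorem~\ref{thm:main} and Theorem~\ref{thm:facts}. The last one then follows from Theorem~\ref{thm:amenable} and Theorem~\ref{thm:facts}~(3).
\end{proof}

\end{document}
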